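\documentclass[preprint,prc]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title{A Phase-Space Limit on Quarkonium Regeneration in
Ultrarelativistic Heavy-Ion Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regeneration of quarkonia from uncorrelated heavy quarks in the
quark-gluon plasma is considered, and an upper limit on the yield is
proved for any Lindblad evolution of the pair. If the thermal state
is stationary and the potential holds $K$ bound states, the yield
exceeds the limit of sudden coalescence by at most an explicit factor
$B_K(\Lambda t)$. This factor is optimal and grows only linearly at
late times. For a medium with Ohmic response, the rate $\Lambda$ is
bounded in terms of the heavy-quark drag coefficient and the
singlet-octet splitting. The $J/\psi$ yield of the statistical
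hadronization model at the LHC is found to be about 12 times the
sudden limit, and lower limits on the time needed to build it up are
obtained.
\end{abstract}
\maketitle

\section{Introduction}

Lattice QCD places the crossover from hadrons to the quark-gluon
plasma (QGP) at $T_c=156.5\pm1.5$~MeV~\cite{HotQCD}. This temperature
is well exceeded in collisions of heavy nuclei at the Relativistic
Heavy Ion Collider (RHIC) and the Large Hadron Collider (LHC). Charm
and beauty quarks live through the whole evolution of the fireball
and probe it in two ways: 1) the suppression and elliptic flow of open
heavy flavor hadrons measure the drag exerted by the medium;
2) quarkonia are destroyed in the plasma~\cite{MS} and are formed anew
from quarks and antiquarks of different origin. The latter process,
regeneration, is held to supply most of the slow $J/\psi$ mesons in
central collisions at the LHC.

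The review~\cite{Isayev} treated these probes separately. For open
heavy flavor it favored Langevin dynamics. For $J/\psi$ it set the
statistical hadronization model (SHM)~\cite{BMS} against the comovers
interaction model~\cite{CIM}, found that both fit the RHIC data, and
left the mechanism undecided. At present regeneration is calculated in
three ways: (i) The SHM assigns equilibrium weights at the phase
boundary and describes the LHC yields well~\cite{SHMc,SHM26}.
(ii) Sudden coalescence models project the quark distributions on the
bound state~\cite{GKR}. (iii) Dynamical models follow the pair with
rate equations~\cite{CIM,TSR}, Langevin equations~\cite{YS,BDFG} or
quantum master equations~\cite{ABE}. The latest of these use one
interaction for charm diffusion and charmonium reactions~\cite{FWR},
or obtain recombination from a Lindblad equation~\cite{AEFL}. Each
calculation gives the yield for a chosen potential and chosen rates.
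To our knowledge, the only general upper limit in use is chemical
equilibrium, which contains neither the strength of the interaction
nor the available time.

Here we derive a limit that contains both, and that ties the quarkonium
yield to the drag on open heavy flavor. The reason for it is simple.
Regeneration collects many pairs in one quantum state. A potential
cannot do this, however it varies in time. Only dissipation can, and
its rate is restricted by a sum rule.

Several ingredients are known from other fields. Hamiltonian motion
cannot raise the largest phase-space density, as used in
astrophysics~\cite{TG} and in atom cooling~\cite{KP}. The operator
$\sum[L,L^\dagger]$ governs the growth of purity under a Lindblad
equation~\cite{LSA}. Exponential limits on the speed of cooling are
given in Ref.~\cite{ULK}, and the motion of the eigenvalues of a
density matrix under arbitrary Hamiltonian control is studied in
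Refs.~\cite{MEDS,Malvetti}. A capture rate proportional to the friction
and to the phase volume of the well goes back to the classical
weak-friction theory of Kramers~\cite{Kramers}. What we add is the
optimal quantum limit for a given number of bound states, valid at any
friction, its expression through heavy-quark transport with color
included, and the consequences for $J/\psi$.

\section{Heavy Flavor Probes of QGP: Regenerated Quarkonia}

How many quarkonia can uncorrelated heavy quarks form in a given time?
We answer this question under the usual assumptions of the open-system
approach~\cite{ABE}: 1.~The quarks, of mass $M$, are nonrelativistic and
dilute, so each quark-antiquark pair can be followed separately.
2.~Their spins are random and do not enter the dynamics. 3.~The density
matrix $\rho$ of the relative coordinate $\mathbf r$ and of color obeys a
closed Lindblad equation,
\begin{equation}
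\dot\rho=\cL(\rho)=-i[H',\rho]+\sum_\mu\Bigl(L_\mu\rho L_\mu^\dagger
-\tfrac12\{L_\mu^\dagger L_\mu,\rho\}\Bigr).\label{lind}
\end{equation}
The Hermitian operator $H'$ and the jump operators $L_\mu$ are arbitrary
and may depend on time. We let $\mathbf r$ run over a cubic lattice of
spacing $a$ in a box of volume $V$ with Dirichlet walls, so that all
operators are matrices. The inequalities below hold for every $a$ and
$V$.

The in-medium Hamiltonian of the pair is
\begin{equation}
H=-\frac{\nabla^2}{M}+V_s(r)P_s+V_o(r)P_o ,\label{ham}
\end{equation}
where $P_s$ and $P_o$ project on the color singlet and octet, and the
potentials $V_s\le0\le V_o$ vanish at large $r$. Its eigenvalues are
$E_1\le E_2\le\dots$, and $E_b=-E_1$ is the binding energy of the ground
state. The eigenvalues of $\rho$ are $p_1\ge p_2\ge\dots$.

If the number of produced pairs is Poisson distributed with mean $N$,
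there are on average $N^2$ combinations of a quark and an antiquark
from different hard collisions. Their yield in a spin-triplet state
with any normalized wave function $\psi$ is
\begin{equation}
N_\psi=\tfrac34N^2\langle\psi|\rho|\psi\rangle\le\tfrac34N^2p_1 .
\label{yield}
\end{equation}
For thermalized free quarks, a pair state of energy $E$ has the
occupation $fe^{-E/T}$. For large $V$ and small $a$,
\begin{equation}
f=\frac{\ell^3}{9V},\qquad \ell=\Bigl(\frac{4\pi}{MT}\Bigr)^{1/2}.
\end{equation}
Hence sudden coalescence of such quarks gives at most
\begin{equation}
N_0=\tfrac34N^2f=\frac{N^2\ell^3}{12V},\label{N0}
\end{equation}
whatever the wave function. To go beyond $N_0$, the medium must increase
$p_1$. We measure its ability to do so by the {\it compression rate},
which is any $\Lambda(t)\ge0$ such that
\begin{equation}
\cL(\id)=\sum_\mu[L_\mu,L_\mu^\dagger]\le\Lambda(t)\,\id .\label{Lam}
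\end{equation}
We also put $x=\int_0^t\Lambda\,d\tau$. The results of this section are
the following three limits.

1. {\it The general limit.} For any Eq.~(\ref{lind}) and any integer
$K\ge1$ below the dimension of the Hilbert space,
\begin{equation}
p_1(t)\le\sum_{j=1}^Kq(0)^{j-1}p_j(0)
+K\int_0^t\Lambda(\tau)\,q(\tau)^{K-1}p_{K+1}(\tau)\,d\tau ,
\label{master}
\end{equation}
where $q(\tau)=1-\exp\bigl(-\int_\tau^t\Lambda\,d\tau'\bigr)$.

2. {\it The exponential limit.} For any Eq.~(\ref{lind}), if
$\rho(0)\le f\id$, then
\begin{equation}
N_\psi(t)\le N_0\,e^{x}.\label{expo}
\end{equation}

3. {\it The thermal limit.} Let $H$ and $T$ be constant, let $H$ have
$K\ge1$ negative eigenvalues, and let $\gamma=e^{-H/T}$ be stationary,
$\cL(\gamma)=0$. Suppose that
\begin{equation}
\rho(0)\le f\,\varphi(H),\qquad \varphi(E)=\min(1,e^{-E/T}),\label{init}
\end{equation}
i.e., unbound levels are at most thermally filled and bound levels are
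filled no more than the threshold. Then
\begin{equation}
N_\psi(t)\le N_0\min\bigl\{B_K(x),\,e^{E_b/T}\bigr\},\label{main}
\end{equation}
\begin{equation}
B_K(x)=1+Kx-\sum_{i=1}^{K-1}\frac{K-i}{i}\,(1-e^{-x})^i .\label{BK}
\end{equation}
No smaller function of $K$ and $x$ can replace $B_K$.

Note that $B_1=1+x$ and $B_K\le\min(e^x,1+Kx)$. Thus Eq.~(\ref{main})
starts at the sudden limit, rises at most linearly, and ends at chemical
equilibrium. It needs neither the secular nor the semiclassical
approximation, and the friction need not be weak.

Let us prove these statements. We use two standard facts about Hermitian
matrices~\cite{Bhatia}. The sum $s_j=p_1+\dots+p_j$ is the maximum of
$\Tr\Pi\rho$ over projectors $\Pi$ of rank $j$ (Ky Fan). If $X\le Y$,
each ordered eigenvalue of $X$ is at most the corresponding eigenvalue
of $Y$ (Weyl).

The function $s_j(t)$ is Lipschitz, and so has a derivative almost
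everywhere. At such a time $t$, let $\Pi$ project on $j$ leading
eigenvectors of $\rho(t)$. The difference $s_j(t')-\Tr\Pi\rho(t')$ is
nonnegative and vanishes at $t'=t$, so that
$\dot s_j=\Tr\Pi\cL(\rho)$. Write
\[
\rho=p_{j+1}\id+X_+-X_- ,
\]
where $X_\pm\ge0$, $(\id-\Pi)X_+=0$ and $\Pi X_-=0$. In
$\Tr\Pi\cL(X_-)$ the commutator and the anticommutator drop out, which
leaves $\sum_\mu\Tr\Pi L_\mu X_-L_\mu^\dagger\ge0$. In the same way
$\Tr(\id-\Pi)\cL(X_+)\ge0$. Since $\Tr\cL(X_+)=0$, this means
$\Tr\Pi\cL(X_+)\le0$. Therefore
\begin{equation}
\dot s_j\le p_{j+1}\Tr\Pi\cL(\id)\le j\Lambda\,p_{j+1}.\label{chain}
\end{equation}
For $j=1$ we get $\dot p_1\le\Lambda p_1$, which proves
Eq.~(\ref{expo}).

To solve the whole chain~(\ref{chain}), fix the final time $t$ and
consider
\[
W(\tau)=\sum_{j=1}^Kq^{j-1}p_j
=(1-q)\sum_{j=1}^{K-1}q^{j-1}s_j+q^{K-1}s_K .
\]
The coefficients of all $s_j$ are nonnegative, and
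$dq/d\tau=-\Lambda(1-q)$. Hence
\begin{align*}
\frac{dW}{d\tau}\le{}&\Lambda(1-q)\sum_{j=1}^{K-1}jq^{j-1}p_{j+1}
+K\Lambda q^{K-1}p_{K+1}\\
&-\Lambda(1-q)\sum_{j=1}^{K-1}jq^{j-1}p_{j+1}
=K\Lambda q^{K-1}p_{K+1}.
\end{align*}
As $q(t)=0$, we have $W(t)=p_1(t)$, and integration gives
Eq.~(\ref{master}).

Under the conditions of the thermal limit, $f\gamma-\rho$ is a solution
of Eq.~(\ref{lind}) that is nonnegative at $t=0$. It stays nonnegative,
and Weyl's inequality gives $p_j(t)\le fe^{-E_j/T}$ at all times. For
$j=1$ this is the second entry in Eq.~(\ref{main}). For $j=K+1$ it gives
$p_{K+1}(t)\le f$. Also $p_j(0)\le f$ for all $j$. Then
Eq.~(\ref{master}) becomes
\begin{equation}
\frac{p_1(t)}{f}\le\sum_{j=0}^{K-1}(1-e^{-x})^j
+K\int_0^x(1-e^{-y})^{K-1}dy .\label{BK2}
\end{equation}
The right-hand sides of Eqs.~(\ref{BK}) and~(\ref{BK2}) both equal 1 at
$x=0$, and both have the derivative $\sum_{j=0}^{K-1}(1-e^{-x})^j$. This
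proves Eq.~(\ref{main}).

It remains to show that $B_K$ is optimal. Take a ladder of levels
$n=0,\dots,K-1$ with energies $-(K-n)\Delta$, and $m$ levels at zero
energy. Let the jump $n\to n-1$ have the rate $n\Lambda$, and let each
zero-energy level decay to the level $K-1$ at the rate $K\Lambda/m$.
The reverse rates are smaller by the factor $\epsilon=e^{-\Delta/T}$.
Then $\gamma$ is stationary, and $\cL(\id)$ equals $\Lambda(1-\epsilon)$
on the ladder and is negative elsewhere. Start from $\rho=f\id$ with
$f=1/(K+m)$. For $m\to\infty$ and $\epsilon\to0$, the populations in
units of $f$ obey
\[
\dot y_n=\Lambda[(n+1)y_{n+1}-ny_n],\qquad y_K=1,\qquad y_n(0)=1 .
\]
Their partial sums satisfy Eq.~(\ref{chain}) with the equality sign,
whence $y_0=B_K(x)$. This is optimality among Lindblad equations with
the stated properties. A particular potential may well give less.

In an expanding and cooling fireball, Eqs.~(\ref{master})
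and~(\ref{expo}) remain valid. To obtain linear growth there, one has to
assume that the unbound pairs stay below their local thermal peak,
$p_{K+1}(\tau)\le f(\tau)$, and insert this in Eq.~(\ref{master}). We
have proved this property only for constant $H$ and $T$.

\section{Heavy Flavor Probes of QGP: Drag on Open Heavy Flavor}

What does the diffusion of a single heavy quark tell us about $\Lambda$?
Let the medium transfer momentum $\mathbf k$ to a static quark at the rate
$C_Fw(k)\,d^3k/(2\pi)^3$, where $C_F=4/3$ and $w\ge0$ is isotropic. The
coefficients of momentum diffusion, drag and spatial diffusion are
\begin{equation}
\kappa=\frac{C_F}{3}\int\!\frac{d^3k}{(2\pi)^3}\,w\,k^2,\qquad
\eta=\frac{\kappa}{2MT},\qquad D_s=\frac{T}{M\eta}.
\end{equation}
The same color field couples to a pair through
$e^{i\mathbf k\cdot\mathbf r/2}T_1^b+e^{-i\mathbf k\cdot\mathbf r/2}T_2^b$,
where $T_1^b$ and $T_2^b$ are the color generators of the quark and the
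antiquark~\cite{ABE,Akamatsu}. Equivalently, it couples through the
Hermitian operators
\begin{equation}
A_\alpha=\sqrt w\,\cos\frac{\mathbf k\cdot\mathbf r}{2}\,Q^b
\quad\text{and}\quad
A_\alpha=\sqrt w\,\sin\frac{\mathbf k\cdot\mathbf r}{2}\,d^b ,
\end{equation}
with $Q^b=T_1^b+T_2^b$ and $d^b=T_1^b-T_2^b$. A sum over $\alpha$ runs over
both types and over $b$, and includes $\int d^3k/(2\pi)^3$. The width of a
static singlet is
\begin{equation}
\Gamma(r)=4C_F\int\!\frac{d^3k}{(2\pi)^3}\,w\,
\sin^2\frac{\mathbf k\cdot\mathbf r}{2}\le\kappa r^2 .
\end{equation}
We assume an Ohmic response, which corresponds to the memoryless friction
of the Langevin equation. The rate of giving the energy $\omega$ to the
medium is then the static rate multiplied by
\begin{equation}
g(\omega)=\frac{\omega/T}{1-e^{-\omega/T}},\qquad
g(\omega)-g(-\omega)=\frac{\omega}{T}.\label{ohm}
\end{equation}

The result of this section is that, for each of the three master
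equations considered below, one may take
\begin{equation}
\Lambda=6\eta\,(1+\xi),\qquad
\xi=\frac{M}{3\kappa}\max_r\,\Gamma(r)\Delta V(r)
\le\frac M3\max_r\,r^2\Delta V(r),\label{sum}
\end{equation}
where $\Delta V=V_o-V_s$. The first term is due to the friction on the two
quarks. The second is due to the energy released when an octet turns into
a singlet.

We first bound the operator of the energy-weighted sum rule,
\begin{equation}
\hat\Lambda=\frac1{2T}\sum_\alpha[A_\alpha,[H,A_\alpha]] .
\end{equation}
Each coupling has the form $u(\mathbf r)X$, with $X$ a color matrix. The
kinetic energy has the element $-1/(Ma^2)$ between neighboring sites
$\mathbf r$ and $\mathbf r'$. Its double commutator with $uX$ has the
element $[u(\mathbf r)-u(\mathbf r')]^2X^2/(Ma^2)$ between these sites and
no other elements. Both $\sum_bQ^bQ^b$ and $\sum_bd^bd^b$ are at most
$4C_F$, since they add up to $4C_F$. On a link along the axis $i$, the
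squared increments of the cosine and the sine add up to at most
$k_i^2a^2/4$. After the sum over $\alpha$, each link thus carries a color
matrix of norm at most $\kappa/M$. A site has at most six links, so the
kinetic part of $\hat\Lambda$ is at most $6\kappa/(2MT)=6\eta$.

The potential $V_o-\Delta V P_s$ commutes with $Q^b$. The operator $d^b$
maps the singlet into the octet, and
\[
\sum_bd^bd^bP_s=4C_FP_s,\qquad \sum_bd^bP_sd^b=\frac{4C_F}{8}P_o ,
\]
where the second relation follows from color invariance by taking the
trace. The potential part of $\hat\Lambda$ is therefore
\[
\frac{\Gamma(r)\Delta V(r)}{T}\Bigl(P_s-\frac18P_o\Bigr)\le6\eta\xi .
\]
Altogether, $\hat\Lambda\le6\eta(1+\xi)\id$. Now we relate $\hat\Lambda$ to
$\cL(\id)$.

In {\it the quantum Brownian regime} the jump operators are
$L_\alpha=A_\alpha-[H,A_\alpha]/4T$. This is the form of the equations with
recoil~\cite{Akamatsu} and, in the dipole limit, of the potential NRQCD
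equation at first order in $E_b/T$~\cite{NLO}. Direct multiplication gives
$\cL(\id)=\hat\Lambda$. The thermal state is only approximately stationary
here, so it is the exponential limit~(\ref{expo}) that applies exactly.

In {\it the quantum optical regime} the jump operators are
$\sqrt{g(\omega)}A_\alpha(\omega)$~\cite{Davies}, and the master equation
leads to the Boltzmann and rate equations~\cite{YM}. Here $A(\omega)$ is the
part of $A$ that lowers the energy by $\omega$, so that
$A(\omega)^\dagger=A(-\omega)$. The state $\gamma$ is stationary by detailed
balance. By Eq.~(\ref{ohm}), $\cL(\id)$ is the part of $\hat\Lambda$ that
commutes with $H$. It is a time average of $e^{iHt}\hat\Lambda e^{-iHt}$ and
obeys the same upper bound. Hence the thermal limit~(\ref{main}) applies.

In this regime one can also drop the Ohmic assumption. Let the rates be
multiplied by any even function of $\omega$, possibly dependent on $k$,
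with values between 0 and $\zeta$. The population $p$ of the nondegenerate
singlet ground state is connected only to octet levels. These have $E\ge0$,
and their occupation is at most $f$ because $\rho\le f\gamma$. So
$\dot p\le fG_{\rm in}-pG_{\rm out}$, where $G_{\rm in}$ and $G_{\rm out}$
are the rates into and out of the ground state $|1\rangle$, summed over the
octet levels. All transitions from $|1\rangle$ go upward, and
Eq.~(\ref{ohm}) gives
$G_{\rm in}-G_{\rm out}\le\zeta\langle1|\hat\Lambda|1\rangle$. Thus
$\dot p\le\zeta\Lambda f-G_{\rm out}(p-f)$, and
\begin{equation}
p(t)\le f\,(1+\zeta\Lambda t)\label{rate}
\end{equation}
for any number of bound states.

Near $T_c$ the level spacings and widths of charmonium are comparable to
$T$, and neither regime is safe. An equation that joins them was recently
given in Ref.~\cite{DBGG}. For our purpose we need {\it an interpolating
equation} that keeps both the thermal state and the sum rule exact. We
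construct it from the jump operators
\begin{equation}
L_{\alpha s}=\sqrt{s\sinh s}\;\sum_\omega
\frac{e^{\omega/4T}A_\alpha(\omega)}{\cosh(\omega/2T)+\cosh s},
\qquad 0<s<\infty,\label{jump}
\end{equation}
and, in the eigenbasis of $H$,
\begin{equation}
H'_{mn}=E_m\delta_{mn}+\frac i2\tanh\frac{E_m-E_n}{4T}\,R_{mn},\qquad
R=\sum_\alpha\int_0^\infty\!ds\,L_{\alpha s}^\dagger L_{\alpha s}.
\label{Hp}
\end{equation}
The correction to $H$ and the way it enforces stationarity are taken from
the theory of quantum Gibbs samplers~\cite{CKG,DLL}. The weights in
Eq.~(\ref{jump}) are chosen here to preserve the sum rule.

The denominator in Eq.~(\ref{jump}) is even in $\omega$, and
$A(\omega)\gamma^{1/2}=e^{-\omega/2T}\gamma^{1/2}A(\omega)$. It follows that
$L\gamma^{1/2}=\gamma^{1/2}L^\dagger$ and
$L\gamma L^\dagger=\gamma^{1/2}L^\dagger L\gamma^{1/2}$. The dissipative part
of $\cL(\gamma)$ then has the elements
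$-\frac12R_{mn}(\sqrt{\gamma_m}-\sqrt{\gamma_n})^2$, which $-i[H',\gamma]$
cancels. So $\cL(\gamma)=0$.

To integrate over $s$ we use, with $h(u)=u/\sinh u$,
\begin{equation}
\int_0^\infty\!\frac{s\sinh s\,ds}{(\cosh u+\cosh s)(\cosh v+\cosh s)}
=\frac{u^2-v^2}{2(\cosh u-\cosh v)}
=h\Bigl(\frac{u+v}2\Bigr)h\Bigl(\frac{u-v}2\Bigr).\label{ident}
\end{equation}
Indeed, after multiplication by $\cosh u-\cosh v$ and integration by parts,
the left-hand side becomes
$\int_0^\infty\ln[(\cosh u+\cosh s)/(\cosh v+\cosh s)]\,ds$. This vanishes at
$u=v$, and its derivative in $u$ is
$\int_0^\infty\sinh u\,ds/(\cosh u+\cosh s)=u$. By Eq.~(\ref{ident}), the term
$A(\omega)\rho A(\omega')^\dagger$ enters the master equation with the
coefficient
\begin{equation}
C(\omega,\omega')=g\Bigl(\frac{\omega+\omega'}2\Bigr)\,
h\Bigl(\frac{\omega-\omega'}{4T}\Bigr).
\end{equation}
The terms with $\omega=\omega'$ are exactly those of the optical regime. To
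first order in $\omega/T$, Eq.~(\ref{jump}) is a multiple of the Brownian
operator, with total weight $C(0,0)=1$.

Finally, putting $\omega=E_l-E_m$ and $\omega'=E_l-E_n$, we find
\begin{align*}
\cL(\id)_{mn}&=\sum_{\alpha,l}(A_\alpha)_{ml}(A_\alpha)_{ln}
\bigl[C(\omega,\omega')-C(-\omega',-\omega)\bigr]\\
&=h\Bigl(\frac{E_m-E_n}{4T}\Bigr)\sum_{\alpha,l}
(A_\alpha)_{ml}(A_\alpha)_{ln}\frac{2E_l-E_m-E_n}{2T}
=h\Bigl(\frac{E_m-E_n}{4T}\Bigr)\hat\Lambda_{mn}.
\end{align*}
Since $h(E/4T)$ is the Fourier transform of the probability density
$\pi T/\cosh^2(2\pi Tt)$,
\begin{equation}
\cL(\id)=\int_{-\infty}^\infty\frac{\pi T\,dt}{\cosh^2(2\pi Tt)}\,
e^{iHt}\hat\Lambda\,e^{-iHt}\le6\eta(1+\xi)\,\id .
\end{equation}
This completes the proof of Eq.~(\ref{sum}). The thermal limit~(\ref{main})
holds for the interpolating equation at any ratio of level spacings, widths
and temperature. That equation is a model with the correct two limits, and
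we do not claim to derive it from QCD.

The remaining dependence on the potential can be removed as well. In the
continuum, let $V_s$ be monotonic and $V_o=-V_s/8$ (Casimir scaling), so that
$\xi\le\frac38M\max_rr^2|V_s|$. For every $r_0$, the potential $V_s$ lies
below the square well of radius $r_0$ and depth $U=|V_s(r_0)|$. This well
binds a $P$ wave if $MUr_0^2>\pi^2$ and a $D$ wave if $MUr_0^2>20.2$.
Consequently,
\begin{equation}
\xi\le\frac{3\pi^2}{8}\simeq3.70\quad(K=1),\qquad
\xi\le7.6\quad(K=5),\label{xi}
\end{equation}
where $K=5$ means that the $1S$, $1P$ and $2S$ levels are bound. For the
Debye potential $V_s=-\beta e^{-r/r_D}/r$, the first $P$ wave appears at
$M\beta r_D/2=4.541$~\cite{RGH}, while $\max_rr^2|V_s|=\beta r_D/e$. In this
case $K=1$ implies $\xi\le1.26$.

\section{Charmonium production at the phase boundary}

Let us apply these limits to the SHM, in which charmonia are formed at $T_c$
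from thermalized, uncorrelated charm quarks. For 0--10\% Pb-Pb collisions at
$\sqrt{s_{NN}}=5.02$~TeV, per unit of rapidity, the parameters of the model
are $T=156.5$~MeV, $V=4997$~fm$^3$, $N=12.95$ and the charm fugacity
$g_c=29.6$~\cite{SHMc}. All numbers below come from substituting them in
closed formulas.

The thermal density of $J/\psi$ is $n_\psi=2.34\times10^{-8}$~fm$^{-3}$, so the
direct yield is $g_c^2n_\psi V=0.102$. For $M=1.5$~GeV we have
$\ell^3=3.01$~fm$^3$, and Eq.~(\ref{N0}) gives $N_0=8.4\times10^{-3}$. Thus
\begin{equation}
F=\frac{N_\psi^{\rm SHM}}{N_0}\simeq12 .\label{F}
\end{equation}
Up to small canonical corrections $g_c\propto N/V$, so the uncertainties of
the charm cross section and of the volume cancel in $F$. The ratio scales as
$M^{3/2}$, from 10 at $M=1.3$~GeV to 16 at $M=1.8$~GeV.

The first consequence is that sudden coalescence of these quarks cannot give
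the statistical yield with any normalized wave function. Feed-down does not
close the gap. Each spin state of $\psi'$ and $\chi_c$ is limited by $N_0/3$.
With the branching fractions $0.615$, $0.014$, $0.343$ and $0.195$ of $\psi'$
and $\chi_{c0,1,2}$ into $J/\psi$~\cite{PDG}, the total is at most
$2.3N_0=0.019$.

The second consequence is a minimum formation time. Equation~(\ref{main})
requires $E_b\ge T\ln F=0.39$~GeV and $B_K(x)\ge F$. At $T_c$,
Eq.~(\ref{sum}) reads $\Lambda=3.12\,(1+\xi)/(2\pi TD_s)$~fm$^{-1}$. Therefore
\begin{equation}
t\ge t_K\,\frac{2\pi TD_s}{1+\xi},\label{time}
\end{equation}
with $t_K$ given in Table~\ref{tab}.

\begin{table}[tb]
\caption{The smallest integrated compression $x$ that can give $F=12$, and the
time $t_K$ in Eq.~(\ref{time}). The last row follows from Eq.~(\ref{expo}) and
allows any time-dependent potential.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
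Bound levels & $x$ & $t_K$ (fm/$c$)\\ \hline
$1S$ ($K=1$) & 11 & 3.5\\
$1S$, $1P$, $2S$ ($K=5$) & 3.4 & 1.1\\
Any number & 2.5 & 0.8
\end{tabular}
\end{ruledtabular}
\end{table}

The first row is more general than its label. By Eq.~(\ref{rate}), it holds
for the ground state in the optical regime for any $K$, with $t_K$ divided by
$\zeta$. By Eq.~(\ref{master}), it also holds whenever $p_2$ never exceeds $f$.
In the SHM the spin-averaged $1P$ level ends with the occupation $0.95f$. A
faster build-up of $J/\psi$ thus needs an excited level to overshoot both the
initial peak occupation and its final statistical value.

If only the $1S$ level is bound, Eq.~(\ref{xi}) gives
\begin{equation}
t\ge0.75\,(2\pi TD_s)\ \text{fm}/c
\end{equation}
for every monotonic potential with Casimir scaling. For the Debye potential
the coefficient is 1.56. The models that describe the suppression and flow of
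$D$ mesons have $1.5<2\pi TD_s<4.5$ at $T_c$~\cite{ALICE}. Across this
interval, the minimum time ranges from 1.1 to 3.4~fm/$c$ in general, and from
2.3 to 7.0~fm/$c$ for the Debye potential. Conversely, if the statistical yield
is built up in this way within 1~fm/$c$, then $2\pi TD_s\le1.4$. For $K=5$ the
potential-independent limit is much weaker, about $0.13\,(2\pi TD_s)$~fm/$c$.

These results do not contradict the success of the SHM, but they restrict how
its yield can arise. At least one of the following must be true: 1.~Charmonia
form near $T_c$ over a time that satisfies Eq.~(\ref{time}). 2.~They start to
form earlier, when $f$ is larger, as in kinetic models. Then
Eq.~(\ref{master}) applies with the actual history of the fireball. 3.~The
compression is supplied by processes outside our assumptions, such as a
response far above the Ohmic one at $\omega\sim E_b$, non-Markovian color
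reconnection at hadronization, or reactions of $D$ mesons~\cite{LM}. The
single-pair limits proved here do not select among these possibilities. The
next step would be to insert a realistic history $f(\tau)$, $\eta(\tau)$ in
Eq.~(\ref{master}), so that the measured $J/\psi$ yield itself bounds $D_s$
from above.

\end{document}
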